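\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\plie}{\mathfrak{p}}
\newcommand{\vlie}{\mathfrak{v}}
\newcommand{\tlie}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title{Orders of Richardson Elements in Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

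\begin{abstract}
  Let $P$ be a distinguished parabolic subgroup of a reductive group
  in good characteristic $p$, with unipotent radical $V$. Testerman's
  order formula gives the exponent of $V$, and McNinch showed that it
  also gives the $p$-exponent of $\Lie(V)$. We prove both results by
  one short argument. The Lie algebra of $P$ has a natural filtration,
  and we find $X \in \Lie(V)$ and $u \in V$ such that $\ad(X)$ and
  $\Ad(u)-1$ map each term of it onto the next. The proof needs no
  Springer isomorphism, Witt vectors, passage to characteristic $0$,
  or classification of nilpotent orbits.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ denotes a connected reductive group, not a torus, over
an algebraically closed field $k$ of characteristic $p>0$. Our subject
is the order of a generic element in the unipotent radical of a
distinguished parabolic subgroup of $G$, together with its analogue in
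the Lie algebra.

\subsection{}
\label{sub:main}

Let $P$ be a parabolic subgroup with unipotent radical $V$, and let
$\plie$ and $\vlie$ be their Lie algebras. The \emph{level} of a root
is the sum of its coefficients at those simple roots which are not
roots of the Levi factor of $P$. Let $n(P)$ be one more than the
largest level of a root. We give a new proof of the following result,
which is Theorem 1.1 of \cite{M02}.

\begin{theorem}[Testerman, McNinch]
  Suppose that $p$ is good for $G$ and that $P$ is distinguished. Let
  $p^m$ be the smallest power of $p$ which is at least $n(P)$.
  \begin{enumerate}
  \item The Lie algebra $\vlie$ has $p$-exponent $m$, and each of its
    Richardson elements has $p$-nilpotence degree $m$.
  \item The group $V$ has exponent $p^m$, and each of its Richardson
    elements has order $p^m$.
  \end{enumerate}
\end{theorem}

Our $n(P)$ is the integer defined in \cite[4.4]{M02}, where it is also
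described as the common nilpotence class of $V$ and $\vlie$. If
Abelian groups are given class $1$, that common class is in fact
$n(P)-1$; we prove this in \ref{sub:class}. The theorem has to be read
with $n(P)$ as defined above: for $p=2$, the unitriangular group in
$\GL_3$ has class $2$ and exponent $4$.

The proof consists in finding $X \in \vlie$ and $u \in V$ with
\begin{equation*}
  \ad(X)^j\,\plie \;=\; \plie_j \;=\; (\Ad(u)-1)^j\,\plie
  \qquad (j \ge 1),
\end{equation*}
where $\plie_j$ is the sum of the root spaces of level at least $j$.
The theorem follows on taking for $j$ a power of $p$. Section
\ref{sec:reductive} sets up the grading by level and chooses a
convenient form of $G$. In section \ref{sec:Lie}, a dimension count
produces a Richardson element $X$ of degree $1$, and a comparison of
tangent spaces gives the first equality. In section \ref{sec:group},
we take for $u$ the product of root elements having the same
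coefficients as $X$. Then $\ad(X)$ is the leading term of $\Ad(u)-1$,
and this gives the second equality.

\subsection{}

Part (2) is due to Testerman \cite{T95}, whose proof involves
calculations with representatives of the unipotent classes. Part (1)
is due to McNinch \cite{M02}, and we owe to him the idea of proving it
through the surjectivity of $\ad(X):\plie \to \vlie$. He obtains that
surjectivity by lifting $X$ to a number field, applying
$\mathfrak{sl}_2$-theory there, and returning to $k$ by means of
Spaltenstein's theorem on centralizers \cite{Spa84}. It can also be
drawn from the theory of associated cocharacters; see
\cite[\S5]{J04} and \cite{P03}. To reach (2), McNinch combines a
Springer isomorphism with the structure theory of commutative
unipotent groups. Later work gives other ways from (1) to (2): a
Springer isomorphism compatible with $p$-th powers
\cite[Theorem 35]{M03}, or Sobaje's generalized exponential maps
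\cite{So18}. All of these require an equivariant map between the
nilpotent and unipotent varieties.

Here that map is replaced by the congruence in Lemma
\ref{sub:leading}, and the surjectivity is proved directly over $k$.
The individual tools are classical; our contribution is to observe
that they suffice. Lemma \ref{sub:homog} is known (see
\cite[\S5.8]{C85}), and its proof is a standard use of closed orbits.
The tangent space argument in \ref{sub:onto} is Richardson's
\cite{R67}, and the trace forms it uses are those of
\cite[I.5]{SS70}. For a Borel subgroup, Springer \cite{Spr66} already
used the graded pieces of $\ad(X)$ to study regular unipotent
elements. We give proofs of all these steps.

\subsection{Conventions and quoted results}
\label{sub:quoted}

The \emph{$p$-nilpotence degree} of $Y \in \vlie$ is the least $e$
with $Y^{[p^e]}=0$, and the \emph{$p$-exponent} of $\vlie$ is the
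largest of these degrees. Besides the basic theory of algebraic groups
and their root systems, we quote two results. Both apply to every
parabolic subgroup, and the first is needed even to state the theorem.
\begin{enumerate}
\item[(R)] $P$ has a dense open orbit on $V$ and a dense open orbit on
  $\vlie$ (Richardson \cite{R74}; see \cite[5.3]{H95}). The points of
  these orbits are the \emph{Richardson elements}.
\item[(KR)] The orbits of a unipotent group acting on an affine
  variety are closed (Kostant--Rosenlicht; see \cite[4.10]{B91}).
\end{enumerate}

\section{Gradings and trace forms}
\label{sec:reductive}

\subsection{The grading}
\label{sub:grading}

Choose a maximal torus and a Borel subgroup $T \subset B \subset P$,
with roots $R$ and simple roots $S$. Write $P=LV$, where the Levi
factor $L$ contains $T$, and put $\glie=\Lie(G)$ and $\tlie=\Lie(T)$.
Let $\glie(0)=\Lie(L)$, and for $i \ne 0$ let $\glie(i)$ be the sum of
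the root spaces of level $i$. This is an $L$-stable grading of the Lie
algebra $\glie$. (The degrees in \cite{M02} are twice ours.) For
$j \ge 0$ put $\plie_j=\bigoplus_{i \ge j}\glie(i)$. Then
$\plie_0=\plie$, $\plie_1=\vlie$, and
\begin{equation}
  \label{eq:n}
  \plie_j=0 \iff j \ge n(P).
\end{equation}
As in \cite[4.5]{M02}, $P$ is \emph{distinguished} when
\begin{equation}
  \label{eq:dist}
  \dim \glie(1)=\dim L-\dim Z(G).
\end{equation}

Let $\phi_\alpha:\G_a \to G$ be a root homomorphism for
$\alpha \in R$, and let $e_\alpha=d\phi_\alpha(1)$. The operator
$\Ad(\phi_\alpha(c))$ is a polynomial in $c$:
\begin{equation}
  \label{eq:root}
  \Ad(\phi_\alpha(c))
  =1+c\,\ad(e_\alpha)+\sum_{r \ge 2}c^rD_{\alpha,r}.
\end{equation}
Conjugation by $T$ shows that $D_{\alpha,r}$ shifts weights by
$r\alpha$. Since $V$ is the product of the root subgroups of positive
level, we get
\begin{equation}
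  \label{eq:raise}
  \ad(Y)\,\plie_j \subset \plie_{j+1}
  \quad\text{and}\quad
  (\Ad(v)-1)\,\plie_j \subset \plie_{j+1}
  \qquad (Y \in \vlie,\ v \in V).
\end{equation}

\subsection{The choice of group}
\label{sub:trace}

From now on $P$ is distinguished and $p$ is good. The latter means
that $p \ne 2$ if $R$ has a component not of type $A$, that $p \ne 3$
if it has an exceptional component, and that $p \ne 5$ if it has a
component $E_8$.

The map from $G$ to its adjoint group is an isomorphism on root
subgroups. So it identifies $V$, and hence the $p$-Lie algebra
$\vlie$, with the corresponding objects for the adjoint group,
compatibly with the action of $P$. The right side of \eqref{eq:dist}
is $|S|$ plus the number of roots of level $0$, so that condition
involves only the roots. We may therefore replace $G$ by any connected
reductive group with the same root system.

We take $G$ to be a direct product with one factor for each component
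of $R$: a general linear group in type $A$, a special orthogonal or
symplectic group in types $B$, $C$, $D$, and the adjoint group in the
exceptional types. Then $G \subset \GL(W)$, where $W$ is the direct
sum of the natural modules of the classical factors and the adjoint
modules of the exceptional ones. The next lemma is our only use of the
hypothesis on $p$ and of the list of root systems.

\begin{lem}
  \begin{enumerate}
  \item[(a)] The form $\tr_W(YY')$ is non-degenerate on $\glie$.
  \item[(b)] No non-zero element of $\vlie$ commutes with $\tlie$.
  \end{enumerate}
\end{lem}

\begin{proof}
  It is enough to treat a single factor. For a general linear group
  both assertions are clear. In the other cases $p \ne 2$, and (b)
  holds because $d\alpha(h_\alpha)=2$ for each root $\alpha$, where
  $h_\alpha=d\alpha^\vee(1) \in \tlie$.

  For an orthogonal or symplectic group, $\gl(W)$ is the direct sum of
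  the skew-adjoint operators, which form $\glie$, and the self-adjoint
  operators. The two summands are orthogonal for the trace form, which
  gives (a).

  For an exceptional group the form is the Killing form $\kappa$. On a
  Chevalley basis, its only values which can be non-zero are
  \begin{equation*}
    \kappa(e_\alpha,e_{-\alpha})=\pm 2h^\vee r_\alpha
    \quad (\alpha \in R), \qquad
    \kappa(h_\alpha,h_\beta)
    =2h^\vee r_\alpha\langle\alpha,\beta^\vee\rangle
    \quad (\alpha,\beta \in S).
  \end{equation*}
  Here $r_\alpha \in \{1,2,3\}$ is the squared length of a long root
  divided by that of $\alpha$, and the dual Coxeter number $h^\vee$ is
  $4,9,12,18,30$ for $G_2,F_4,E_6,E_7,E_8$. The Cartan matrix has
  determinant $1$, $2$ or $3$, so only bad primes divide the
  discriminant of $\kappa$.
\end{proof}

\section{The action of $\vlie$ on $\plie$}
\label{sec:Lie}

Let $\Omega$ be the open $P$-orbit on $\vlie$ given by (R).

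\subsection{}
\label{sub:homog}

We first make use of the assumption that $P$ is distinguished.

\begin{lem}
  $\Omega$ meets $\glie(1)$.
\end{lem}

\begin{proof}
  Take $X' \in \Omega$, let $X$ be its component in $\glie(1)$, and
  let $C$ be the stabilizer of $X$ in $L$. By \eqref{eq:raise},
  \begin{equation*}
    \Ad(vl)X' \equiv \Ad(l)X \pmod{\plie_2}
    \qquad (v \in V,\ l \in L).
  \end{equation*}
  Thus $\Ad(L)X$ is the projection of $\Omega$ to $\glie(1)$, and so
  is dense there. By \eqref{eq:dist} we have $\dim C=\dim Z(G)$, so
  $C/Z(G)$ is finite.

  The same congruence shows that
  $\Omega \cap (X+\plie_2)=\Ad(VC)X'$. As $Z(G)$ acts trivially, this
  set is a finite union of $V$-orbits, and it is closed by (KR). It is
  also a non-empty open subset of the affine space $X+\plie_2$. Hence
  it is all of $X+\plie_2$, and $X \in \Omega$.
\end{proof}

\subsection{}
\label{sub:onto}

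Fix $X \in \Omega \cap \glie(1)$ for the rest of the proof.

\begin{prop}
  $\ad(X)\,\plie_j=\plie_{j+1}$ for all $j \ge 0$.
\end{prop}

\begin{proof}
  Let $\OO$ be the $\GL(W)$-conjugacy class of the matrix $X$. The
  stabilizer of $X$ in $\GL(W)$ is open in the space of matrices
  commuting with $X$, so $\dim\OO=\dim\,[X,\gl(W)]$. Since $\OO$ is
  smooth, the inclusion $[X,\gl(W)] \subset T_X\OO$ is an equality.
  Now $\Omega$ is contained in $\OO$ and is open in $\vlie$, so
  \begin{equation*}
    \vlie=T_X\Omega \subset T_X\OO=[X,\gl(W)].
  \end{equation*}
  By Lemma \ref{sub:trace}(a) we have
  $\gl(W)=\glie \oplus \glie^\perp$, and both summands are stable
  under $\ad(X)$ because the trace form is invariant. Hence
  $\vlie \subset [X,\glie]$. Since $X$ has degree $1$, comparing
  degrees gives $\glie(i+1)=[X,\glie(i)]$ for every $i \ge 0$.
\end{proof}

\subsection{}
\label{sub:Lie-proof}

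The first half of the theorem now follows.

\begin{proof}[Proof of Theorem \ref{sub:main}(1)]
  Let $q$ be a power of $p$. For $Y \in \vlie$, \eqref{eq:raise} gives
  \begin{equation*}
    \ad(Y^{[q]})\,\plie=\ad(Y)^q\,\plie \subset \plie_q,
  \end{equation*}
  with equality for $Y=X$ by Proposition \ref{sub:onto}. By Lemma
  \ref{sub:trace}(b), $\vlie$ acts faithfully on $\plie$. So
  $Y^{[q]}=0$ for all $Y \in \vlie$ exactly when $\plie_q=0$, which by
  \eqref{eq:n} means $q \ge n(P)$. The equation $Y^{[q]}=0$ defines a
  closed $P$-stable set, so it holds at a Richardson element if and
  only if it holds on all of $\vlie$.
\end{proof}

\section{The action of $V$ on $\plie$}
\label{sec:group}

\subsection{Leading terms}
\label{sub:leading}

Fix an ordering of the roots of positive level. It determines a
bijection
\begin{equation*}
  \e:\vlie \to V, \qquad
  \e\Bigl(\sum c_\alpha e_\alpha\Bigr)=\prod\phi_\alpha(c_\alpha).
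\end{equation*}
In general $\e$ respects neither the action of $P$ nor $p$-th powers.
We need only the following property.

\begin{lem}
  Let $0 \ne Y \in \vlie$, and let $Y_i \in \glie(i)$ be its non-zero
  component of lowest degree. Then for $j \ge 0$ and $A \in \plie_j$,
  \begin{equation*}
    (\Ad(\e(Y))-1)A \equiv [Y_i,A] \pmod{\plie_{i+j+1}}.
  \end{equation*}
\end{lem}

\begin{proof}
  Multiply together the expansions \eqref{eq:root} for the roots
  occurring in $Y$, all of which have level at least $i$. The result
  is $1+\ad(Y)$ plus terms which raise degrees by at least $2i$, and
  $2i \ge i+1$.
\end{proof}

\begin{cor}
  \begin{enumerate}
  \item[(a)] $V$ acts faithfully on $\plie$.
  \item[(b)] The element $u=\e(X)$ satisfies
    $(\Ad(u)-1)\,\plie_j=\plie_{j+1}$ for all $j \ge 0$.
  \end{enumerate}
\end{cor}

\begin{proof}
  For $Y \ne 0$, Lemma \ref{sub:trace}(b) provides $A \in \tlie$ with
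  $0 \ne [Y_i,A] \in \glie(i)$. By the congruence with $j=0$, the
  element $\e(Y)$ does not fix $A$. This proves (a).

  The congruence with $Y=X$, together with Proposition \ref{sub:onto},
  gives $(\Ad(u)-1)\plie_j+\plie_{j+2}=\plie_{j+1}$. Assertion (b)
  follows by descending induction on $j$.
\end{proof}

\subsection{}

The argument of \ref{sub:Lie-proof} can now be repeated in the group.

\begin{proof}[Proof of Theorem \ref{sub:main}(2)]
  Let $q$ be a power of $p$. For $v \in V$, \eqref{eq:raise} gives
  \begin{equation*}
    (\Ad(v^q)-1)\,\plie=(\Ad(v)-1)^q\,\plie \subset \plie_q,
  \end{equation*}
  with equality for $v=u$ by Corollary \ref{sub:leading}(b). Since $V$
  acts faithfully on $\plie$, we have $v^q=1$ for all $v \in V$
  exactly when $q \ge n(P)$. The equation $v^q=1$ defines a closed
  $P$-stable set, so it holds at a Richardson element if and only if
  it holds on all of $V$.
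\end{proof}

\begin{example}
  The formula can fail in good characteristic when $P$ is not
  distinguished, although the results quoted in \ref{sub:quoted} still
  apply. Let $p=5$, and let $P \subset \SO_{10}$ stabilize a flag of
  totally singular subspaces of dimensions $2,3,5$. The highest root
  has level $2+2+1$, so $n(P)=6$ and $m=2$. Adding the perpendicular
  subspaces gives a flag with quotients of dimensions $2,1,2,2,1,2$.
  For $Y \in \vlie$, the matrix $Y^5$ factors through each of these
  quotients, so its rank is at most $1$. Being skew-adjoint, it has
  even rank. Thus $Y^5=0$, and the $p$-exponent of $\vlie$ is $1$.
\end{example}

\subsection{The nilpotence class}
\label{sub:class}

We return to a distinguished $P$ and justify the comment made after
Theorem \ref{sub:main}. Write $C^0V=V$ and $C^{j+1}V=(V,C^jV)$, and
define $C^j\vlie$ likewise. The nilpotence class is the least $j$ for
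which the $j$-th term is trivial.

\begin{prop}
  Both $\vlie$ and $V$ have nilpotence class $n(P)-1$.
\end{prop}

\begin{proof}
  By Proposition \ref{sub:onto},
  $C^j\vlie \subset \plie_{j+1}=\ad(X)^j\vlie \subset C^j\vlie$. In
  view of \eqref{eq:n}, this settles the case of $\vlie$.

  As for any group of block unitriangular matrices, \eqref{eq:raise}
  implies $(\Ad(v)-1)\plie \subset \plie_{j+1}$ for $v \in C^jV$. So
  if $\plie_{j+1}=0$, then $C^jV=1$ by faithfulness. Conversely, the
  $j$-th iterate of the morphism $v \mapsto uvu^{-1}v^{-1}$ maps $V$
  into $C^jV$. Its differential at $1$ has image
  $(\Ad(u)-1)^j\vlie=\plie_{j+1}$. So if $C^jV=1$, then
  $\plie_{j+1}=0$.
\end{proof}

\begin{thebibliography}{Spr66}

\bibitem[B91]{B91}
A. Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in
Math. 126, Springer, 1991.

\bibitem[C85]{C85}
R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and
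complex characters}, Wiley, 1985.

\bibitem[H95]{H95}
J. E. Humphreys, \emph{Conjugacy classes in semisimple algebraic
groups}, Math. Surveys Monogr. 43, Amer. Math. Soc., 1995.

\bibitem[J04]{J04}
J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in:
Lie Theory, Progr. Math. 228, Birkh\"auser, 2004, 1--211.

\bibitem[M02]{M02}
G. J. McNinch, \emph{Abelian unipotent subgroups of reductive groups},
J. Pure Appl. Algebra \textbf{167} (2002), 269--300;
arXiv:math/0007056.

\bibitem[M03]{M03}
G. J. McNinch, \emph{Sub-principal homomorphisms in positive
characteristic}, Math. Z. \textbf{244} (2003), 433--455;
arXiv:math/0108140.

\bibitem[P03]{P03}
A. Premet, \emph{Nilpotent orbits in good characteristic and the
Kempf--Rousseau theory}, J. Algebra \textbf{260} (2003), 338--366.

\bibitem[R67]{R67}
R. W. Richardson, \emph{Conjugacy classes in Lie algebras and
algebraic groups}, Ann. of Math. \textbf{86} (1967), 1--15.

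\bibitem[R74]{R74}
R. W. Richardson, \emph{Conjugacy classes in parabolic subgroups of
semisimple algebraic groups}, Bull. London Math. Soc. \textbf{6}
(1974), 21--24.

\bibitem[So18]{So18}
P. Sobaje, \emph{Unipotent elements and generalized exponential maps},
Adv. Math. \textbf{333} (2018), 463--496; arXiv:1708.04153.

\bibitem[Spa84]{Spa84}
N. Spaltenstein, \emph{Existence of good transversal slices to
nilpotent orbits in good characteristic}, J. Fac. Sci. Univ. Tokyo
Sect. IA Math. \textbf{31} (1984), 283--286.

\bibitem[Spr66]{Spr66}
T. A. Springer, \emph{Some arithmetical results on semi-simple Lie
algebras}, Publ. Math. IH\'ES \textbf{30} (1966), 115--141.

\bibitem[SS70]{SS70}
T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, in: Seminar
on Algebraic Groups and Related Finite Groups, Lecture Notes in Math.
131, Springer, 1970, 167--266.

\bibitem[T95]{T95}
D. M. Testerman, \emph{$A_1$-type overgroups of elements of order $p$
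in semisimple algebraic groups and the associated finite groups},
J. Algebra \textbf{177} (1995), 34--76.

\end{thebibliography}

\end{document}
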